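\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Zero mass solutions to convection-diffusion equations]
{Anomalous asymptotics of zero mass solutions\\
to convection equation\\ with classical or fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B40; Secondary 35K55, 35L65, 35R11}
\keywords{Zero mass solutions, anomalous exponents, self-similar solutions,
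sonic shocks, fractal conservation laws.}

\begin{abstract}
Zero mass solutions of the conservation law
$\partial_tu+(-\partial_x^2)^{\alpha/2}u+\partial_x(|u|^{q-1}u/q)=0$
are considered for $1<q<\alpha\le2$ and for localized data of any size.
Below a new critical exponent $q_c(\alpha)$, we show that their large time
behavior is described by an explicit family of hyperbolic waves, whose
decay rates cannot be found by dimensional analysis. The exponent is
sharp. In particular, for $\alpha=2$, all compactly supported data of zero
mass produce asymptotically linear solutions if and only if
$q\ge q_c(2)=1.7228\ldots$
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behavior as $t\to\infty$ of solutions to the
Cauchy problem
\begin{align}
&\partial_tu+Lu+\partial_xf(u)=0,\qquad x\in\R,\ t>0,\label{eq}\\
&u(x,0)=u_0(x),\label{ini}
\end{align}
where
\[
L=(-\partial_x^2)^{\alpha/2},\qquad f(u)=\frac1q|u|^{q-1}u,\qquad
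1<q<\alpha\le2 .
\]
Any other nonzero multiple of $f$ is reduced to this one by rescaling $u$
and reflecting $x$. Throughout, the datum is localized and has zero mass:
\begin{equation}\label{data}
u_0\in L^\infty(\R),\qquad (1+|x|)u_0\in L^1(\R),\qquad
\int_\R u_0\,dx=0 .
\end{equation}

For data of mass $M\ne0$, the asymptotic profile is selected by the
conservation of $M$. It is a multiple of the fundamental solution
$p_\alpha(x,t)$ of the linear equation if $q>\alpha$, a source solution of
\eqref{eq} if $q=\alpha$, and a hyperbolic $N$-wave if $1<q<\alpha$. For
$\alpha=2$ this is due to Escobedo and Zuazua \cite{EZ} and to Escobedo,
V\'azquez and Zuazua \cite{EVZ}. For $\alpha<2$ and nonnegative data, see
Biler, Karch and Woyczy\'nski \cite{BKW1,BKW2}, Ignat and Stan \cite{IS},
and Endal, Ignat and Quir\'os \cite{EIQ}. Pointwise estimates and the
expansion as $|x|\to\infty$ were obtained by Brandolese and Karch
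\cite{BK}, and a smallness assumption in their estimates was removed in
\cite{JS}.

When $M=0$, all these profiles vanish, and the theory gives neither the
decay rate nor the shape of the solution. Karch and Schonbek \cite{KS}
studied this situation for $\alpha=2$, assuming that the linear evolution
of $u_0$ decays in $L^1$ like $t^{-b/2}$ with $0<b<1$. They found a linear
behavior for $q\ge2$ and, if the datum is small, for $q>1+1/(1+b)$; see also
\cite{HK} on the optimality of decay rates. This points to $3/2$, and in
general to $(\alpha+1)/2$, as the critical exponent for the data
\eqref{data}. For $\alpha<2$, the question of the critical line for zero
mass is raised in \cite{EIQ}. Large data were treated by Benachour, Karch
and Lauren\c cot \cite{BKL} for the even flux $|u|^q$. In that case positive
and negative values travel in opposite directions, and an $N$-wave of zero
mass may survive. For the odd flux they travel in the same direction and
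keep cancelling each other, so that no conserved quantity fixes the rate.

Our aim is to determine what happens instead. We find a new asymptotic
regime, governed by a self-similar solution of the second kind in the sense
of Barenblatt \cite{Ba}, and a critical exponent lying strictly between
$(\alpha+1)/2$ and $\alpha$. The results are stated in
Section~\ref{sec:main}. Section~\ref{sec:prel} contains estimates which are
uniform in the viscosity, and in Section~\ref{sec:bar} we build the
barriers on which the paper rests. Convergence to the profile is proved in
Section~\ref{sec:prof}, and the optimality of the exponent in
Section~\ref{sec:opt}.

{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R)$,
$\jx=(1+x^2)^{1/2}$, and $q'=q/(q-1)$. The letters $C$ and $c_0$ stand for
large and small positive constants, independent of $x$ and $t$, whose values
may change at each occurrence.

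\section{Main results}\label{sec:main}

Recall from \cite{EZ,BKW1,DGV} that for $u_0\in L^1\cap L^\infty$ problem
\eqref{eq}--\eqref{ini} has a unique bounded solution
$u\in C([0,\infty),L^1)$. It belongs to $C((0,\infty),W^{1,p})$ for all $p$,
its mass is constant, and its $L^p$-norms do not increase. Since $\alpha>1$
and $f'$ is H\"older continuous, the usual bootstrap in the Duhamel formula
shows that $u$ is classical for $t>0$. We shall use its primitive and its
Reynolds number,
\[
v(x,t)=\int_{-\infty}^xu(y,t)\,dy,\qquad v_0=v(\cdot,0),\qquad
\Rey(t)=t^{1-1/\alpha}\|u(t)\|_\infty^{q-1}.
\]
The latter is the ratio of the convective length $t\|u(t)\|_\infty^{q-1}$ to
the diffusive length $t^{1/\alpha}$.

Let $\theta=\theta(q)$ be the unique root in $(0,1)$ of
\begin{equation}\label{theta}
(q-1)\theta^q+q\theta^{q-1}=1,
\end{equation}
and define the \emph{anomalous exponents}
\[
\beta=\theta^{q-1},\qquad \mu=\theta^q,\qquad \gamma=\beta+\mu .
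\]
Note that $\theta<1/2$, because $3q-1>2^q$ for $1<q<3$. Equation
\eqref{theta} can be written in any of the forms
\begin{equation}\label{ids}
q\beta+(q-1)\mu=1,\qquad (q-1)\gamma=1-\beta,\qquad q\gamma=1+\mu .
\end{equation}
The \emph{critical exponent} $q_c=q_c(\alpha)$ is the root of
\begin{equation}\label{qc}
q+(q-1)\alpha^{-1/(q-1)}=\alpha .
\end{equation}
The left hand side increases with $q$ and lies between $q$ and $2q-1$, so
$(\alpha+1)/2<q_c<\alpha$. Since $q\beta+(q-1)\beta^{q'}=1$, the numbers
$q_c-q$ and $\alpha\beta-1$ have the same sign. We also put
\[
\sigma=\frac{\alpha-q}{q-1}.
\]

Next we describe the profile. The function
$X(\lambda)=\beta\lambda^{\beta-1}+(1-\beta)\lambda^\beta$ decreases on
$(0,1]$, and $X(1)=1$. With $\lambda_*=\mu/(1+\mu)$ and $y_*=X(\lambda_*)$,
let
\[
U(y)=\begin{cases}
y^{1/(q-1)}&\text{if }0<y<1,\\
-\theta\lambda^{-\gamma}&\text{if }y=X(\lambda),\ \lambda_*<\lambda<1,\\
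0&\text{if }y<0\text{ or }y>y_*,
\end{cases}
\]
and
\begin{equation}\label{Uc}
U_c(x,t)=c\,t^{-\gamma}\,U\Bigl(\frac{x}{|c|^{q-1}t^\beta}\Bigr)
\quad\text{for }c\ne0,\qquad U_0=0 .
\end{equation}
Each $U_c$ is an entropy solution of $\partial_tu+\partial_xf(u)=0$ with
zero mass.

\begin{theorem}\label{th1}
Let $1<q<q_c(\alpha)$, and let $u$ be the solution of
\eqref{eq}--\eqref{ini} with $u_0$ satisfying \eqref{data}. There exists
$c\in\R$ such that, for every $p\in[1,\infty)$,
\begin{equation}\label{conv}
t^{\gamma-\beta/p}\,\|u(t)-U_c(t)\|_p\to0\qquad\text{as }t\to\infty .
\end{equation}
In particular, $t^\mu\|u(t)\|_1\to2|c|^q/q'$.
\end{theorem}

No condition is imposed on the size of $u_0$ or on the number of its sign
changes. For $\alpha=2$ and $q=3/2$, for instance, $\beta\approx0.596$ is
the real root of $\beta^3+3\beta=2$, and $\mu=\beta^3\approx0.212$. The
corresponding exponents for the heat equation are both equal to $1/2$.

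Relation \eqref{conv} gives the leading term when $c\neq0$. Our second
theorem shows that this case occurs in the whole range $1<q<q_c$.

\begin{theorem}\label{th2}
In the setting of Theorem~\ref{th1}, assume that $v_0\ge0$ and
$v_0\not\equiv0$.

(i) There is $K=K(\alpha,q)$ such that $c>0$ whenever
$v_0\ge K|I|^{-\sigma}$ on some bounded interval $I$. Thus $c>0$ for all
sufficiently large positive multiples of $u_0$.

(ii) We have $c>0$ if and only if $\Rey(t)$ is unbounded.

(iii) If $\alpha<2$ and $q<1+(\alpha-1)/(\alpha+2)$, then $c>0$ without any
further assumption.
\end{theorem}

The origin of the exponents is easy to explain. By \eqref{theta}, the chord
of $f$ joining $p>0$ to $-\theta p$ is tangent to the graph at $-\theta p$.
Hence a shock with left state $p$ can go down at most to $-\theta p$. It is
then sonic, and its speed is $\beta f'(p)$. If it is placed at $x=s(t)$, at
the head of the rarefaction wave $f'(u)=x/t$, then $s'=\beta s/t$, so that
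$s(t)$ is a multiple of $t^\beta$. The negative part of $U$ is carried by
the characteristics which leave this curve tangentially. The wave outruns
the diffusion when $\beta>1/\alpha$, that is, when $q<q_c$.

\begin{remark}
This inviscid mechanism is classical. Dafermos \cite{Da} analyzed such
shocks and obtained sharp decay rates for inviscid laws with one inflection
point. Lee-Bapty and Crighton \cite{LC} studied them by matched expansions
for the cubic flux with small viscosity. The number $\theta$ also enters the
profiles found by De Nitti, Ignat and Quir\'os \cite{DIQ} for nonintegrable
data, where the exponents are dictated by the tail of the datum. What we
prove here is that \eqref{Uc} attracts solutions of the viscous equation for
all large times. The difficulty is that $c$ is not given by a conservation
law, and that the $L^1$-contraction cannot control errors on the decaying
scale $t^{-\mu}$.
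\end{remark}

For $\alpha<2$ and $u_0\in C_c^\infty(\R)$, it was shown in
\cite[Theorem~2.1(ii)]{BK} that
\begin{equation}\label{BKexp}
u(x,t)=p_\alpha(t)*u_0(x)+\frac{k_\alpha x}{|x|^{\alpha+3}}
\int_0^t\!\!\int_\R(t-s)f(u(y,s))\,dy\,ds+o\bigl(|x|^{-\alpha-2}\bigr)
\end{equation}
as $|x|\to\infty$, where $k_\alpha>0$ is defined by
$\partial_xp_\alpha(x,t)\sim-k_\alpha t\,x|x|^{-\alpha-3}$. If the mass is
zero, the nonlinear term is of leading order, and the anomalous exponents
can be read off from the far field.

\begin{corollary}\label{cor}
Let $\alpha<2$ and $1<q<q_c$, and let $u_0\in C_c^\infty(\R)$ have zero
mass. Then $u(x,t)=k_\alpha x|x|^{-\alpha-3}(\mathcal K(t)+o(1))$ as
$|x|\to\infty$, for each $t>0$, and
\[
\lim_{t\to\infty}\frac{\mathcal K(t)}{t^{1+\beta-\mu}}
=\frac1{1+\beta-\mu}\int_\R x\,U_c(x,1)\,dx .
\]
\end{corollary}

Finally, $q_c$ is the exact threshold. Above it, convection does not
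dominate for any datum. For the usual Laplacian the behavior is then linear,
and this remains true at $q=q_c$.

\begin{theorem}\label{th3}
Let $u_0$ satisfy \eqref{data}.

(i) If $q_c<q<\alpha$, then $\Rey(t)$ is bounded and
$\|u(t)\|_1\le C(1+t)^{-\sigma/\alpha}$.

(ii) If $\alpha=2$, $q_c\le q<2$ and $u_0$ has compact support, then
$f(u)\in L^1(\R\times(0,\infty))$ and
\begin{equation}\label{lin}
t^{1/2}\|u(t)-m_\infty\partial_xp_2(t)\|_1\to0,\qquad
m_\infty=\int_\R v_0\,dx-\int_0^\infty\!\!\int_\R f(u)\,dx\,dt .
\end{equation}
\end{theorem}

Since $\mu<1/2$, the three theorems show that, for $\alpha=2$, the linear
behavior \eqref{lin} holds for all compactly supported data of zero mass if
and only if $q\ge q_c(2)=1.7228\ldots$

\section{Preliminary space-time estimates}\label{sec:prel}

We work with the equation for the primitive and keep track of the viscosity:
\begin{equation}\label{HJe}
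v_t+\eps Lv+f(v_x)=0 .
\end{equation}
A solution of \eqref{HJe} will always be the primitive of a zero mass
solution of the corresponding conservation law with datum in
$L^1\cap L^\infty$. It vanishes at infinity, locally uniformly in time. The
difference of two solutions satisfies a linear equation with bounded drift,
so the comparison principle holds. Since $f$ is odd, $-v$ is a solution
together with $v$. For the inviscid equation
\begin{equation}\label{HJ}
w_t+f(w_x)=0,
\end{equation}
solutions, subsolutions and supersolutions are meant in the viscosity sense.
We use the comparison principle of \cite{CL} for bounded Lipschitz ones.

For $\tau,P>0$ put
\[
(\D_{\tau,P}v)(x,t)=\frac1{\tau P^q}\,v(\tau P^{q-1}x,\tau t).
\]
These maps form a commutative group and preserve \eqref{HJ}. They preserve
\eqref{HJe} up to the change of viscosity
\begin{equation}\label{visc}
\eps\mapsto\tau^{1-\alpha}P^{-\alpha(q-1)}\eps .
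\end{equation}

We start with a gradient estimate of Bernstein type. Its counterpart for the
even flux and $\alpha=2$ is used in \cite{BKL}.

\begin{lemma}\label{grad}
Every solution of \eqref{HJe} satisfies, for $t>t_0$,
\[
\|v_x(t)\|_\infty\le
3\Bigl(\frac{\|v(t_0)\|_\infty}{(q-1)(t-t_0)}\Bigr)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $u=v_x$, $M=\|v(t_0)\|_\infty>0$, $\psi=v+2M\in[M,3M]$, and
$k(t)=((q-1)M^{q-1}(t-t_0))^{-1/q}$. The function $z=u-k\psi$ is negative
for $t$ near $t_0$ and for large $|x|$. Wherever $z>0$,
\[
z_t+\eps Lz+f'(u)z_x=-k'\psi-k\bigl(uf'(u)-f(u)\bigr)
=\frac k{q'}\bigl(M^{q-1}k^q\psi-u^q\bigr)<0 .
\]
So $z$ has no positive maximum, and $u\le3Mk$. The same applies to $-v$.
\end{proof}

\begin{lemma}\label{weight}
Let $u$ solve \eqref{eq}--\eqref{ini} with $u_0$ as in \eqref{data}. Assume
that $\|v(t)\|_\infty\le C(1+t)^{-m}$ for some $m>0$, and that the number
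$b$ defined by $qb+(q-1)m=1$ satisfies $b\ge1/\alpha$ and $b>m$. Then
\[
\|u(t)\|_\infty\le C(1+t)^{-b-m},\qquad
\int_\R\bigl((1+t)^b+|x|\bigr)|u(x,t)|\,dx\le C(1+t)^{b-m}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{grad}, since $(1+m)/q=b+m$. Let
$\omega=(x^2+(1+t)^{2b})^{1/2}$ and $I(t)=\int\omega|u|\,dx$. As $\alpha>1$
and $\alpha b\ge1$,
\[
|\omega_t|+|L\omega|+\|u\|_\infty^{q-1}|\omega_x|\le C(1+t)^{b-1}.
\]
We test Kato's inequality $|u|_t+L|u|+|f(u)|_x\le0$ with bounded
approximations of $\omega$, and get
\[
I(t)\le I(0)+C\int_0^t(1+s)^{b-1}\|u(s)\|_1\,ds .
\]
Now $\|u\|_1\le C(\|u\|_\infty I)^{1/2}$. Hence $J(t)=\sup_{[0,t]}I$
satisfies $J\le I(0)+C(1+t)^{(b-m)/2}J^{1/2}$, which gives the second bound.
\end{proof}

The next lemma is a weighted form of the vanishing viscosity estimate of
Droniou and Imbert \cite{DI}.

\begin{lemma}\label{vv}
Let $w$ be a Lipschitz supersolution of \eqref{HJ} on $\R\times[1,2]$,
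vanishing at infinity, with $|w_x|\le K\jx^{-3/2}$. If $v$ solves
\eqref{HJe} with $\eps\le1$ and $v(1)\le w(1)$, then
\[
v\le w+C(K)\,\eps^{1/4}\jx^{-1/2}\qquad\text{on }\R\times[1,2].
\]
\end{lemma}

\begin{proof}
By comparison we may assume $v(1)=w(1)$, so that $|v_x|\le K$. Let
$\delta=\eps^{1/\alpha}$ and $\phi(z)=K(z^2+\delta^2)^{1/2}$. Then
$\eps|L\phi|<C_1\delta$ for some $C_1=C_1(K)$. The function
\[
v(x,t)-w(y,t)-\phi(x-y)-C_1\delta(t-1)
\]
is nonpositive at $t=1$. If its supremum were positive, it would be attained
at a point with $t>1$. There $v_x=\phi'(x-y)$ and $Lv\ge L\phi(x-y)$, so
$v_t+f(v_x)<C_1\delta$. The supersolution property of $w$ gives
$v_t+f(v_x)\ge C_1\delta$, a contradiction. Thus
$v\le w+C\eps^{1/\alpha}$.

Next, let $\tilde w$ be the convolution of $w(1)$ with a fixed mollifier.
Both $\psi=\tilde w$ and $\psi=\jx^{-1}$ are bounded and satisfy
$|\psi'|+|\psi''|\le C\jx^{-1}$. It follows that $|L\psi|\le C\jx^{-1}$: for
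$\alpha<2$, split the integral defining $L\psi$ at jumps of length $1$ and
$|x|/2$. Now $v$ solves a linear equation with the bounded drift
$f(v_x)/v_x$. For large $C_2$, the function
$\tilde w+C_2e^{C_2t}\jx^{-1}$ is a supersolution of that equation and lies
above $v$ at $t=1$. Since $w_t\ge-|w_x|^q$, we also have
$\tilde w\le w+C\jx^{-1}$. Therefore $v\le w+C\jx^{-1}$. It remains to take
the geometric mean of the two bounds.
\end{proof}

\section{Hyperbolic waves and barriers}\label{sec:bar}

The homogeneity of $f$ allows us to write down solutions of \eqref{HJ} with
a sonic shock which depend on an arbitrary function. Let
\[
r=\frac\mu\gamma=\frac\theta{1+\theta}<\frac13,\qquad\text{so that}\quad
q-r=\frac1\gamma .
\]
Given $h\in C^2(0,\infty)$, define
\[
g(p)=h(p)-\frac{ph'(p)}r,\qquad T(p)=-\frac{p^{2-q}h''(p)}{(q-1)\mu},
\]
and consider two families of affine solutions of \eqref{HJ},
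\[
A(p;x,t)=px-tf(p)+g(p),\qquad B(p;x,t)=-\theta px+\mu tf(p)+h(p).
\]
With primes denoting derivatives in $p$, we obtain from \eqref{ids}
\begin{equation}\label{AB}
A=B-\frac prB',\qquad B''=(q-1)\mu\,p^{q-2}\bigl(t-T(p)\bigr).
\end{equation}

We call $h$ \emph{admissible} on a time interval if $g(0+)=0$ and there is a
positive $C^1$ function $\pi(t)$ on this interval such that
\begin{itemize}
\item $T(\pi(t))=t$, $\ T<t$ on $(\pi(t),\infty)$, and
$\limsup_{p\to\infty}T(p)<t$;
\item $g-tf$ is strictly concave on $[0,\pi(t)]$.
\end{itemize}
In this case we put $s(t)=\beta t\,\pi(t)^{q-1}+h'(\pi(t))/\theta$ and
\[
W[h](x,t)=\begin{cases}
\displaystyle\max_{0\le p\le\pi(t)}A&\text{if }x\le s(t),\\[6pt]
\max\{Q[h],0\}&\text{if }x\ge s(t),
\end{cases}
\qquad\text{where}\quad Q[h](x,t)=\min_{p\ge\pi(t)}B .
\]

\begin{lemma}\label{waves}
If $h$ is admissible, then $W[h]$ is a locally Lipschitz solution of
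\eqref{HJ}.
\end{lemma}

\begin{proof}
By \eqref{AB}, at $p=\pi(t)$ we have $B'=-\theta(x-s(t))$, $B''=0$ and
$A'=x-s(t)$. Moreover, $A$ is strictly concave on $[0,\pi(t)]$, while $B$ is
strictly convex and coercive on $[\pi(t),\infty)$. So the extremal $p$ is
unique and depends continuously on $(x,t)$. It equals $\pi(t)$ exactly when
$x=s(t)$, and there $A=B>0$. Consequently, $W[h]$ is continuous. Its left
piece and $Q[h]$ are $C^1$ solutions, with slopes $p$ and $-\theta p$.

It remains to examine the corners. There, the gradient of a test function
is a convex combination of the two one-sided gradients. On $x=s(t)$ the
slope drops from $\pi$ to $-\theta\pi$, so no test function touches from
below. The subsolution inequality says that $f$ lies below its chord on
$[-\theta\pi,\pi]$. This holds because the chord is tangent at $-\theta\pi$,
and $f$ is concave on $(-\infty,0]$ and convex on $[0,\infty)$. Finally,
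$\max\{Q[h],0\}$ is a subsolution, being a maximum of solutions. It is a
supersolution because the set
\begin{equation}\label{convex}
\{(w_x,w_t):\ w_x\le0,\ w_t+f(w_x)\ge0\}
\end{equation}
is convex.
\end{proof}

Directly from the definition,
\begin{equation}\label{scaleh}
\D_{\tau,P}W[h]=W[\tilde h],\qquad \tilde h(p)=(\tau P^q)^{-1}h(Pp),
\end{equation}
and likewise for $Q[h]$. The basic example is
\[
h_0(p)=n_0p^r,\qquad n_0=\frac{(q-1)\mu}{r(1-r)} .
\]
Here $g=0$, $T=p^{-1/\gamma}$, $\pi(t)=t^{-\gamma}$ and $s(t)=t^\beta$. At
$t=1$ and $x=X(\lambda)$, the minimizer is $p=\lambda^{-\gamma}$, and
$Q[h_0]=(1-\beta)\lambda^{-\mu}-\mu\lambda^{-1-\mu}/q'$ vanishes for
$\lambda=\lambda_*$. Thus $W=W[h_0]$ is the primitive of $U_1$. For $c>0$,
the primitive of $U_c$ is
\[
W_c=\D_{1,1/c}W=W[c^{1/\gamma}h_0],
\]
and we set $W_0=0$, $W_{-c}=-W_c$. These functions are invariant under
$\D_{\tau,\tau^{-\gamma}}$, and $\|W_c(t)\|_\infty=|c|^qt^{-\mu}/q'$.

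In order to absorb the error in Lemma~\ref{vv}, we now provide $W$ with
tails of order $|x|^{-1/2}$. Because $\theta<1/2$, such tails shrink under
the self-similar scaling. Fix $p_1>1$ such that, for $h=h_0$, we have
$B'(p_1)>0$ whenever $x\le3y_*$ and $1\le t\le2$. Then fix $N$ so large that
\[
k(p)=Np^r-p^{1/3}\quad\text{satisfies}\quad k>0,\ k'>0,\ k''<0
\quad\text{on }(0,p_1].
\]
For $\eta\ge0$ let $h_\eta=h_0+\eta k$. The associated functions are
\[
g_\eta=b_1\eta\,p^{1/3},\qquad
T_\eta=p^{r-q}\bigl(1+N\eta/n_0-b_2\eta\,p^{1/3-r}\bigr),
\]
with $b_1=1/(3r)-1>0$ and some $b_2>0$. Since $g_\eta$ is concave and
$T_\eta'<0$ wherever $T_\eta>0$, the function $h_\eta$ is admissible on
$(0,\infty)$. We denote the corresponding curves by $\pi_\eta$ and $s_\eta$.
With $\kappa=\gamma(1/3-r)=(\beta-2\mu)/3>0$, we define for $1\le t\le2$
\[
Z_\eta(x,t)=\begin{cases}
W[h_\eta](x,t)&\text{if }x\le s_\eta(t),\\
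\max\bigl\{Q[h_\eta](x,t),\ \eta\,t^{\kappa/4}x^{-1/2}\bigr\}
&\text{if }x\ge s_\eta(t).
\end{cases}
\]

\begin{lemma}\label{barrier}
There is $\eta_0>0$ such that the following holds on $\R\times[1,2]$ for
$0\le\eta\le\eta'\le\eta_0$, with constants independent of $\eta$ and
$\eta'$.

(i) $Z_\eta$ satisfies the assumptions of Lemma~\ref{vv}, and
$Z_\eta\to Z_0=W$ uniformly as $\eta\to0$.

(ii) $Z_{\eta'}\ge Z_\eta+c_0(\eta'-\eta)^{3/2}\jx^{-1/2}$.

(iii) The function $P\mapsto P^{-q}Z_\eta(P^{q-1}x,t)$ is nonincreasing. In
particular, $W_c$ is nondecreasing in $c$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be small. By continuity, $Z_\eta=Q[h_\eta]$ just to the right
of $s_\eta(t)$, and $Q[h_\eta]<0$ for $x\ge3y_*$. Moreover, the extremal $p$
does not exceed $p_1$ for $x\le3y_*$. Since $k''<0$, the function $\pi_\eta$
increases with $\eta$. So does $s_\eta$, because $B''(\pi_\eta)=0$ gives
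$\partial_\eta s_\eta=k'(\pi_\eta)/\theta$. In particular,
$\pi_\eta\ge2^{-\gamma}$ and $s_\eta\ge1$. For $\eta>0$ and
$x\le s_\eta(t)$, the slope $p=\partial_xZ_\eta$ is determined by
\begin{equation}\label{left}
x=tp^{q-1}-\tfrac13b_1\eta\,p^{-2/3},\qquad\text{and}\qquad
Z_\eta=tp^q/q'+\tfrac23g_\eta(p).
\end{equation}
Hence
\begin{equation}\label{slope}
c_0\eta^{3/2}\jx^{-3/2}\le p\le C\jx^{-3/2}.
\end{equation}

(i) For $x\ge1$, the tail $\Theta=\eta t^{\kappa/4}x^{-1/2}$ satisfies
$\Theta_t+f(\Theta_x)\ge\kappa\Theta/8-\Theta^q\ge0$. By Lemma~\ref{waves}
and the convexity of \eqref{convex}, $Z_\eta$ is a supersolution. The other
assertions follow from \eqref{left}, \eqref{slope} and the continuity in
$\eta$.

(ii) It suffices to show that
\begin{equation}\label{gain}
Z_{\eta'}-Z_\eta\ge c_0(\eta'-\eta)\eta^{1/2}\jx^{-1/2},
\end{equation}
and to use this on the two halves of $[\eta,\eta']$. For $x\le s_\eta$, the
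maximizer $p$ for $Z_\eta$ is a competitor for $Z_{\eta'}$. The difference is
then at least $b_1(\eta'-\eta)p^{1/3}$, and we use \eqref{slope}. On
$[s_\eta,s_{\eta'}]$, the difference increases with $x$. For
$s_{\eta'}\le x\le3y_*$, the minimizer $p\in[2^{-\gamma},p_1]$ for
$Q[h_{\eta'}]$ is a competitor for $Q[h_\eta]$, so
$Q[h_{\eta'}]\ge Q[h_\eta]+(\eta'-\eta)k(p)$. The two tails differ by at
least $(\eta'-\eta)x^{-1/2}$. This proves \eqref{gain}.

(iii) We need $q'Z_\eta-x\partial_xZ_\eta\ge0$. This is clear for
$x>s_\eta$, where $Z_\eta$ is nonincreasing. For $x<s_\eta$, the expression
equals $(2q'+1)g_\eta(p)/3$ by \eqref{left}.
\end{proof}

We can now show that the barrier is reproduced, with a smaller tail, after
one doubling of time.

\begin{proposition}\label{step}
Let $2^{-\kappa}<\rho<1$. For every sufficiently small $\eta>0$ there is a
number $P_\eta$, with $2^{-\gamma}\le P_\eta\le2^{-\gamma}(1+C\eta)$, having
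the following property. If $v$ solves \eqref{HJe} with $\eps\le\eta^7$ and
$v(1)\le Z_\eta(1)$, then $v\le Z_{2\eta}$ on $\R\times[1,2]$, and
\[
(\D_{2,P}v)(1)\le Z_{\rho\eta}(1)\qquad\text{for all }P\ge P_\eta .
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{vv} and \ref{barrier},
\[
v\le Z_\eta+C\eta^{7/4}\jx^{-1/2}\le Z_{\eta'},\qquad
\eta'=\eta+C\eta^{7/6}\le2\eta .
\]
The function $(2P^q)^{-1}h_{\eta'}(Pp)$ equals $h_{\eta''}(p)$ provided that
\[
\eta''=\frac{\eta'}{2P^{q-1/3}},\qquad
n_0+N\eta''=\frac{n_0+N\eta'}{2P^{1/\gamma}} .
\]
By the implicit function theorem, this system has a solution with
$P=P_\eta=2^{-\gamma}(1+O(\eta))$ and $\eta''=2^{-\kappa}\eta'(1+O(\eta))$.
For small $\eta$ we get $\eta''\le\rho\eta<\eta'$, and then
$P_\eta\ge2^{-\gamma}$. At time $1$, the map $\D_{2,P_\eta}$ turns the right
tail of $Z_{\eta'}$ into
\[
2^{\mu-\beta/2+\kappa/4}(1+O(\eta))\,\eta'x^{-1/2}
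=2^{-5\kappa/4}(1+O(\eta))\,\eta'x^{-1/2}\le\eta''x^{-1/2}.
\]
In view of \eqref{scaleh},
$(\D_{2,P_\eta}Z_{\eta'})(1)\le Z_{\eta''}(1)\le Z_{\rho\eta}(1)$. Larger
values of $P$ are covered by Lemma~\ref{barrier}(iii).
\end{proof}

\begin{corollary}\label{stab}
Let $q<q_c$. For every $c>1$ there is $\delta>0$ such that, if $v$ solves
\eqref{HJe} with $\eps\le\delta$ and $v(1)\le W(1)+\delta\jx^{-1/2}$, then
\[
v(x,t)\le W_c(x,t)+o(t^{-\mu})\qquad\text{as }t\to\infty,
\text{ uniformly in }x .
\]
\end{corollary}

\begin{proof}
Since $\alpha\beta>1$, we can choose $\rho\in(2^{-\kappa},1)$ with
$\rho^7\ge2^{1-\alpha\beta}$. Take $\eta$ small, and then $\delta$ so small
that $\eps\le\eta^7$ and $v(1)\le Z_\eta(1)$; this is possible by
Lemma~\ref{barrier}(ii). Put $v^{(0)}=v$ and
$v^{(n+1)}=\D_{2,P_{\rho^n\eta}}v^{(n)}$. By \eqref{visc}, each step
multiplies the viscosity by at most $2^{1-\alpha\beta}$. Hence
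Proposition~\ref{step} applies to every $v^{(n)}$, with $\rho^n\eta$ in
place of $\eta$, and gives $v^{(n)}\le W+o(1)$ on $\R\times[1,2]$. Now
\[
v^{(n)}=\D_{2^n,\,a_n2^{-n\gamma}}v,\qquad
1\le a_n\le e^{C\eta/(1-\rho)}\le c
\]
if $\eta$ is small enough. Thus $v\le W_{a_n}+o(2^{-n\mu})$ for
$2^n\le t\le2^{n+1}$, and $W_{a_n}\le W_c$.
\end{proof}

\section{Asymptotic profiles}\label{sec:prof}

\begin{proof}[Proof of Theorem~\ref{th1}]
\emph{Step 1. Compactness.} By \eqref{data}, $|v_0|\le C\jx^{-1}$. Let
$\hat v(t)=v(t-1)$. For large $P$, both functions $\pm\D_{1,P}\hat v$
satisfy the assumptions of Corollary~\ref{stab} with $c=2$. Therefore
\begin{equation}\label{first}
|\hat v|\le W_{2P}+o(t^{-\mu}),
\end{equation}
and Lemma~\ref{weight} applies with $m=\mu$ and $b=\beta$. The functions
$v^\tau=\D_{\tau,\tau^{-\gamma}}v$ solve \eqref{HJe} with
$\eps=\tau^{1-\alpha\beta}$, which tends to zero as $\tau\to\infty$. For
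$t\ge1/\tau$, their derivatives $u^\tau=v^\tau_x$ satisfy
\begin{equation}\label{unif}
\|u^\tau(t)\|_\infty\le Ct^{-\gamma},\qquad
\int_\R(t^\beta+|x|)|u^\tau(x,t)|\,dx\le Ct^{\beta-\mu}.
\end{equation}
In particular, $|v^\tau|\le Ct^{\beta-\mu}/(t^\beta+|x|)$. Mollifying
\eqref{HJe} in $x$ and using the Lipschitz bound, we also get equicontinuity
in time. So every sequence $\tau_n\to\infty$ has a subsequence along which
$\jx^{1/2}v^{\tau_n}$ converges uniformly in $x$, locally uniformly in
$t>0$.

Let $\Omega$ be the set of all limits of $v^{\tau_n}$ obtained in this way.
Its elements solve \eqref{HJ}. Indeed, since $v^\tau$ is bounded,
$Lv^\tau\ge-C$ at a point where $v^\tau$ is touched from above by a fixed
test function in a fixed neighborhood, and similarly from below.

\emph{Step 2. The amplitudes.} Let $c_\pm$ be the least $c\ge0$ such that
$\pm w\le W_c$ for all $w\in\Omega$. These numbers are finite by
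\eqref{first}. We claim that
\begin{equation}\label{key}
\text{if $w(t_1)\le W_c(t_1)$ for some $w\in\Omega$, $t_1>0$, $c>0$, then
$c_+\le c$.}
\end{equation}
Indeed, let $v^{\tau_n}\to w$. At time $1$, the function
$\D_{t_1,ct_1^{-\gamma}}v^{\tau_n}$ lies below $W(1)+o(1)\jx^{-1/2}$, and
its viscosity tends to zero. Corollary~\ref{stab} gives
$v\le W_{c'}+o(t^{-\mu})$ for every $c'>c$, which proves \eqref{key}.

\emph{Step 3. The rarefaction wave.} Suppose that $c=c_+>0$, and let
$\pi(t)=ct^{-\gamma}$ and $s(t)=c^{q-1}t^\beta$. We show that every
$w\in\Omega$ satisfies
\begin{equation}\label{rare}
w(x,t)=W_c(x,t)>0\qquad\text{for }0<x<s(t).
\end{equation}
If not, there are $t_0>0$ and $0<p_-<p_+<\pi(t_0)$ such that
$w(t_0)<W_c(t_0)$ on $I=[t_0p_-^{q-1},t_0p_+^{q-1}]$. Let $\chi$ be a smooth
function, equal to $1$ on $(0,p_-]$ and to $0$ on $[p_+,\infty)$, and put
\[
h=(1-\delta\chi)\,c^{1/\gamma}h_0 .
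\]
The associated $g$ is supported in $[p_-,p_+]$ and is $O(\delta)$ in $C^2$.
For small $\delta>0$ we still have $T'<0$, and $h$ is admissible on
$[t_0,\infty)$. At time $t_0$, the function $W[h]$ coincides with $W_c$
outside $I$, and differs from it by $O(\delta)$ on $I$. Thus, for small
$\delta$, we have $w\le W[h]$ at $t_0$, and hence for all $t\ge t_0$.

For large $t$, only values $p<p_-$ are extremal on the support of $W[h](t)$.
Therefore $W[h](t)=W_{c(1-\delta)^\gamma}(t)$. This contradicts \eqref{key}.

\emph{Step 4. Identification of the limit.} Step 3 applies also to $-v$.
Since $w$ cannot be both positive and negative near $x=0^+$, at most one of
$c_\pm$ is nonzero. If both vanish, then $\Omega=\{0\}$. Otherwise, by
symmetry, we may assume $c=c_+>0=c_-$. Every $w\in\Omega$ then satisfies
$0\le w\le W_c$, and $w=W_c$ for $x\le s(t)$.

Fix $t_0>0$. Let $h$ be the $C^2$ function which equals $c^{1/\gamma}h_0$ on
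$(0,\pi(t_0)]$ and has $T\equiv t_0$ on $[\pi(t_0),\infty)$. It is
admissible on $(t_0,\infty)$, with the same $\pi$ and $s$, and $W[h]=w$ for
$x\le s(t)$. By \eqref{AB},
\[
B(p;x,t_0)=w(s(t_0),t_0)-\theta p\,(x-s(t_0))\qquad\text{for }
p\ge\pi(t_0).
\]
Fix such a $p$ with $\theta p\ge\|w_x(t_0)\|_\infty$. For $t>t_0$ and
$x\ge s(t)$ we obtain
\[
Q[h](x,t)\le B(p;x,t)\le w(x,t_0)+\mu f(p)(t-t_0).
\]
As $w\ge0$, it follows that $W[h](t)\le w(t)+o(1)$ uniformly as
$t\downarrow t_0$. By comparison, $W[h]\le w$ for $t>t_0$. But
$W[h](t)=W_c(t)$ for $t>t_0/\lambda_*$, since the extremal values on the
support of $W_c(t)$ do not exceed $\pi(\lambda_*t)$. Letting $t_0\to0$, we
get $w\ge W_c$.

In all cases, then, $\Omega=\{W_c\}$ for some $c\in\R$, and
\begin{equation}\label{convv}
t^\mu\|v(t)-W_c(t)\|_\infty\to0 .
\end{equation}

\emph{Step 5. Strong convergence.} We use Tartar's theorem \cite{Ta}. It
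states that, if $f\in C^1$ is affine on no interval, $(u_n)$ is bounded in
$L^\infty$, and $\partial_tE(u_n)+\partial_xF(u_n)$ is precompact in
$H^{-1}_{\rm loc}$ for every convex $E$ and $F'=E'f'$, then a subsequence of
$(u_n)$ converges almost everywhere.

Let $E$ be convex with $E(0)=0$, and consider a strip $0<t_1<t<t_2$. By
Kato's inequality and \eqref{unif},
$\partial_tE(u^\tau)+\partial_xF(u^\tau)+\eps LE(u^\tau)$ is a nonpositive
measure of uniformly bounded mass. The energy identity bounds
$\eps^{1/2}u^\tau$, and hence $\eps^{1/2}E(u^\tau)$, in
$L^2(t_1,t_2;H^{\alpha/2})$. Thus $\eps LE(u^\tau)\to0$ in $H^{-1}$. By
Murat's lemma \cite{Mu}, a family bounded in $W^{-1,\infty}$, which is the
sum of bounded measures and of a family precompact in $H^{-1}_{\rm loc}$, is
precompact in $H^{-1}_{\rm loc}$. So Tartar's theorem applies.

Together with \eqref{unif} and Step 4, it shows that every sequence
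$\tau_n\to\infty$ has a subsequence such that $u^{\tau_n}(t)\to U_c(t)$ in
$L^2(\R)$ for almost every $t$. Since $\|u^\tau(t)\|_2$ is nonincreasing in
$t$ and $\|U_c(t)\|_2$ is continuous,
$\limsup\|u^\tau(1)\|_2\le\|U_c(1)\|_2$. By \eqref{convv}, $u^\tau(1)$ tends
to $U_c(1)$ weakly, and hence strongly, in $L^2$. The bounds \eqref{unif}
extend the convergence to all $L^p$ with $1\le p<\infty$. This is
\eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(i) Note that $v\ge0$. After a translation in $x$ and $t$ and a scaling
$\D_{\tau,P}$, with $\tau P^{q-1}y_*=|I|$ and $\tau P^q=K|I|^{-\sigma}$, we
have a nonnegative solution of \eqref{HJe} such that
\begin{equation}\label{low}
v(1)\ge W(1).
\end{equation}
Its viscosity $\eps=y_*^{\alpha-q}K^{1-q}$ is small if $K$ is large.
Lemma~\ref{vv}, applied to $-v$ and $-W$, gives
$(\D_{2,2^{-\gamma}}v)(1)\ge(W(1)-\delta)_+$ with $\delta=C\eps^{1/4}$.

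Let $d=(q'\delta)^{1/q'}$ and $a=(1-2d)^{1/(q-1)}$. We claim that, for small
$\delta$,
\[
(W(x,1)-\delta)_+\ge W_a(x-d,1).
\]
It suffices to consider $x=d+(1-2d)y$ with $0\le y\le y_*$, where the right
hand side equals $a^qW(y,1)$. If $x\le1$, it is at most
$(x-d)^{q'}/q'\le x^{q'}/q'-\delta$. If $x>1$, then $y\ge x+d$. Since
$U\le-\theta$ on $(1,y_*)$, we get
$W(x,1)\ge W(y,1)+\theta d\ge W(y,1)+\delta$. This proves the claim.

Thus a translate of $\D_{2,a2^{-\gamma}}v$ again satisfies \eqref{low}, with
viscosity $2^{1-\alpha\beta}(1-2d)^{-\alpha}\eps$. If the initial $\eps$ is
small, we can iterate. The viscosities then decrease geometrically, and the
product of the factors $a$ converges to a positive number. It follows that
$\|v(2^n)\|_\infty\ge c_02^{-n\mu}$, and $c>0$ by \eqref{convv}. The same
argument applies if the assumption holds for some $v(t_0)$ instead of $v_0$.

(ii) If $c>0$, then
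$\|u(t)\|_\infty\ge\|u(t)\|_2^2/\|u(t)\|_1\ge c_0t^{-\gamma}$ for large $t$,
so $\Rey(t)\ge c_0t^{\beta-1/\alpha}\to\infty$. Conversely, let $\Rey$ be
unbounded and put $M(t)=\|v(t)\|_\infty$. By Lemma~\ref{grad}, the function
$t^{\sigma/\alpha}M(t)$ is unbounded. At a time $t$ where it attains its
maximum over $[0,t]$, we have $M(t/2)\le2^{\sigma/\alpha}M(t)$. By
Lemma~\ref{grad} again, $v(t)\ge M(t)/2$ on an interval $I$ of length
$c_0M(t)^{1/q'}t^{1/q}$. The quantity
$M(t)|I|^\sigma=c_0(t^{\sigma/\alpha}M(t))^{\alpha/q}$ can be made
arbitrarily large, and (i) applies.

(iii) By comparison, we may assume $v_0\in C_c^\infty(\R)$. Since
$p_\alpha(t)*u_0=\partial_xp_\alpha(t)*v_0$, formula \eqref{BKexp} becomes
$u=k_\alpha x|x|^{-\alpha-3}(\mathcal K(t)+o(1))$, with
\begin{equation}\label{K}
\mathcal K(t)=-t\int_\R v_0\,dx+\int_0^t\!\!\int_\R(t-s)f(u)\,dx\,ds .
\end{equation}
For small $t_0>0$ we have $\mathcal K(t_0)<0$. Hence
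$v(t_0)\ge c_0R^{-\alpha-1}$ on $[-2R,-R]$ for large $R$. Our assumption on
$q$ means that $\sigma>\alpha+1$, so (i) applies once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The derivation of \eqref{K} did not use the sign of $v_0$. By \eqref{conv}
with $p=q$,
\[
\int_\R f(u(x,t))\,dx=\int_\R f(U_c(x,t))\,dx+o(t^{\beta-\mu-1}).
\]
The last integral is the time derivative of
$\int xU_c(x,t)\,dx=t^{\beta-\mu}\int xU_c(x,1)\,dx$. As $\beta>\mu$, it
remains to integrate twice in time.
\end{proof}

\section{Optimality of the critical exponent}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{th3}(i)]
Let $P_*=2^{-(1-1/\alpha)/(q-1)}$. By \eqref{visc}, the map $\D_{2,P_*}$
does not change the viscosity. Since $\alpha\beta<1$, we have
$P_*>2^{-\gamma}$, and we can fix $\eta$ in Proposition~\ref{step} so that
$P_\eta\le P_*$. For large $P$, the functions $\pm\D_{1,P}\hat v$, with
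$\hat v(t)=v(t-1)$, satisfy the assumptions of that proposition. By
induction, so do all their iterates under $\D_{2,P_*}$. As
$2P_*^q=2^{-\sigma/\alpha}$, we obtain
$\|v(t)\|_\infty\le C(1+t)^{-\sigma/\alpha}$. We conclude by
Lemma~\ref{weight} with $m=\sigma/\alpha$ and $b=1/\alpha$. Here $m<b$
because $q>(\alpha+1)/2$.
\end{proof}

From now on, $\alpha=2$ and $q_c\le q<2$. By \eqref{qc}, this means that
\begin{equation}\label{sig}
0<\sigma\le2^{-1-\sigma};\qquad\text{in particular,}\quad\sigma<0.4 .
\end{equation}
We have $q'=2+\sigma$ and $1/(q-1)=1+\sigma$. Writing
$v=t^{-\sigma/2}V(x/\sqrt t,\log t)$, we obtain for $V=V(y,s)$ the equation
\[
V_s=\M V,\qquad \M V=V''+\frac y2V'+\frac\sigma2V-f(V').
\]
We shall construct arbitrarily large stationary supersolutions and show that
no positive stationary solution lies below them. Decreasing functions will
be handled by a reduction to the operator
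\[
\HH_\nu\chi=\chi''+\frac\xi2\chi'+\frac\nu2\chi,\qquad\nu>0 .
\]
Let $\chi_\nu(\xi)=e^{-\xi^2/8}D_{\nu-1}(\xi/\sqrt2)$, where $D_{\nu-1}$ is
the parabolic cylinder function. Then $\HH_\nu\chi_\nu=0$, and
$\chi_\nu\sim C\xi^{\nu-1}e^{-\xi^2/4}$, $\chi_\nu'\sim-\xi\chi_\nu/2$ as
$\xi\to\infty$. Put
\[
\xi_\nu=2(2\nu+1)^{1/2}-3.7\,(2\nu+1)^{-1/6}.
\]
The first part of the next lemma is the classical bound for zeros of Hermite
functions, cf.\ \cite[\S6.32]{Sz}.

\begin{lemma}\label{herm}
(i) We have $\chi_\nu>0$ and $\chi_\nu'<0$ on $[\xi_\nu,\infty)$.

(ii) If $\chi>0$ and $\HH_\nu\chi\ge0$ on $[\bar\xi,\infty)$,
$\chi'(\bar\xi)=0$, and $\chi=o(\xi^{-\nu})$ at infinity, then
$\bar\xi<\xi_\nu$.
\end{lemma}

\begin{proof}
(i) Let $\rho=(2\nu+1)^{1/2}$. The function $\psi=-e^{\xi^2/8}\chi_\nu'$ is
positive near infinity and solves $\psi''=\frac1{16}(\xi^2-4\rho^2)\psi$.
The function $\phi=\mathrm{Ai}\bigl((\rho/4)^{1/3}(\xi-2\rho)\bigr)$ solves
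$\phi''=\frac\rho4(\xi-2\rho)\phi$, where the coefficient is smaller. It is
positive on $[\xi_\nu,\infty)$, because the largest zero of $\mathrm{Ai}$ is
$-2.338\ldots$ and $2.338\cdot4^{1/3}>3.7$. Suppose that $\psi$ has a
largest zero $\xi_1\ge\xi_\nu$. Then $\psi'\phi-\psi\phi'$ is positive at
$\xi_1$ and nondecreasing afterwards, although it tends to zero. So $\psi>0$
on $[\xi_\nu,\infty)$, and (i) follows.

(ii) If $\bar\xi\ge\xi_\nu$, then $e^{\xi^2/4}(\chi'\chi_\nu-\chi\chi_\nu')$
is positive at $\bar\xi$ and nondecreasing. Thus
$(\chi/\chi_\nu)'\ge c_0e^{-\xi^2/4}\chi_\nu^{-2}$. Integration gives
$\chi\ge c_0\xi^{-\nu}$ for large $\xi$, a contradiction.
\end{proof}

For $H>0$ define
\begin{equation}\label{par}
\zeta=H/q',\qquad G=1+2^\sigma\zeta^2,\qquad \nu=\sigma G,\qquad
Y(H)=\sigma\zeta+\xi_\nu .
\end{equation}

\begin{lemma}\label{right}
If $0<V\le H^{q'}/q'$ and $V'\le0$, then $\chi(\xi)=V(\xi+\sigma\zeta)^G$
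satisfies
\begin{equation}\label{CH}
\frac{\M V}{V}\le\frac{\HH_\nu\chi}{G\chi}.
\end{equation}
Moreover,
\begin{equation}\label{Y}
Y(H)\le\begin{cases}
0.65&\text{if }H\le2.4,\\
H-1.75&\text{if }2.4\le H\le7.2,\\
H-3.25\,H^{-1/3}&\text{if }H\ge7.2.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $w=-V'/V$ and $\lambda=2^{-1-\sigma}/\zeta$, so that
$(\lambda V)^{q-1}\le H/2$. Young's inequality
$w^q\le(q-1)\lambda^{q-2}w^2+(2-q)\lambda^{q-1}w$ yields
\[
-\frac{f(V')}V=\frac{V^{q-1}w^q}q\le(G-1)w^2+\frac{\sigma\zeta}2\,w .
\]
Since $\chi''/(G\chi)=V''/V+(G-1)w^2$, this is \eqref{CH}.

By \eqref{sig}, $2\nu+1\le\zeta^2+1.8$. It is here that the exact value of
$q_c$ is used. As $H=2\zeta+\sigma\zeta$, we get $Y(H)\le H-e(\zeta)$, where
\[
e(\zeta)=3.7\rho^{-1/3}-2(\rho-\zeta),\qquad\rho=(\zeta^2+1.8)^{1/2}.
\]
The derivative $e'$ has the sign of
$3.6-\frac{3.7}3\rho^{2/3}\,\frac\zeta\rho\bigl(1+\frac\zeta\rho\bigr)$,
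which decreases with $\zeta$. So $e$ first increases and then decreases.
Since $e(1)>1.76$ and $e(3.6)>1.87$, we have $e>1.75$ on $[1,3.6]$. This
gives the second line of \eqref{Y}, because $H/2.4\le\zeta\le H/2$. The
first line follows since $Y$ is increasing. If $H\ge7.2$, then $\zeta\ge3$
and
\[
\zeta^{1/3}e(\zeta)\ge3.7\,(1+1.8\,\zeta^{-2})^{-1/6}-1.8\,\zeta^{-2/3}>2.7 .
\]
Hence $e(\zeta)>2.7\,(2/H)^{1/3}>3.25\,H^{-1/3}$.
\end{proof}

For increasing functions we use two explicit barriers.

\begin{lemma}\label{leftb}
(i) Define $z=z(y)>0$ by $y=z-3.25\,z^{-1/3}$, and let $R=z^{q'}/q'$. Then
$R'>0$ and $\M R<0$ on $\R$.

(ii) Let $2.4\le H\le7.2$ and $y_0=H-1.75$. On $[y_0-1,y_0]$, put
$z=H(1-(y_0-y)^2/12)$ and $S=z^{q'}/q'$. Then $\M S<0$, and
$S(y_0-1)>R(y_0-1)$.
\end{lemma}

\begin{proof}
For $V=z^{q'}/q'$, with $\omega=z'\ge0$ and $d=z-y$, we have
\begin{equation}\label{Nz}
\frac{\M V}{z^{1+\sigma}}=z''+(1+\sigma)\frac{\omega^2}z-\frac{d\omega}2
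+z\Pi(\omega),\qquad\Pi(\omega)=\frac\sigma{2q'}+\frac\omega2-f(\omega).
\end{equation}
On $[0,\infty)$ the function $\Pi$ is concave, with $\Pi(1)=0$ and
$\Pi'(1)=-1/2$. Hence $\Pi(\omega)\le(1-\omega)/2$. Its maximum is
$(\sigma+2^{-1-\sigma})/(2q')$, which is less than $1/6$, because the convex
function $2\sigma+1.5\cdot2^{-\sigma}$ is less than $2$ at $\sigma=0$ and at
$\sigma=0.4$.

(i) Let $k=d/(3z)$. Then $\omega=1/(1+k)$, $z''=4k\omega^3/(3z)$,
$z(1-\omega)=d\omega/3$, and $zd=(3.25^3/3)^{1/2}k^{-1/2}>3.38\,k^{-1/2}$.
So the expression \eqref{Nz} is at most $\omega^2/(3z)$ times
\[
\frac{4k}{1+k}+4.2-zd(1+k)\le4.2-1.38\,k^{1/2}-3.38\,k^{-1/2}
\le4.2-2\sqrt{1.38\cdot3.38}<0 .
\]

(ii) Now $z''+z\Pi(\omega)<-H/6+H/6=0$. Also $\omega\le1.2$, $z\ge2.2$ and
$d\ge1.75$, so $(1+\sigma)\omega/z\le d/2$. Hence $\M S<0$. The inequality
$S>R$ at $y_0-1$ means that $d>3.25\,z^{-1/3}$ there, that is,
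\[
2.75-H/12>3.25\,(11H/12)^{-1/3}.
\]
The right hand side is convex in $H$. It is less than $2.5$ at $H=2.4$ and
less than $1.8$ at $H=7.2$, which proves the inequality.
\end{proof}

\begin{proposition}\label{liou}
Let $V\in C^2(\R)$ satisfy $\M V=0$ and $0\le V\le R$, and let $V$ decay
faster than every power as $y\to+\infty$. Then $V\equiv0$.
\end{proposition}

\begin{proof}
Otherwise $V>0$, by uniqueness for the differential equation. At each
critical point, $V''=-\sigma V/2<0$. So $V$ increases up to a point $\bar y$
and decreases afterwards. Write $V(\bar y)=H^{q'}/q'$. By \eqref{CH} and
Lemma~\ref{herm}(ii),
\begin{equation}\label{ybar}
\bar y<Y(H).
\end{equation}

On $[-\bar y,\infty)$, the function $\chi(\xi)=V(-\xi)$ satisfies
$\HH_\sigma\chi\ge0$, and $\chi=O(\xi^{-3q'})$ because $V\le R$.
Lemma~\ref{herm}(ii) gives $\bar y>-\xi_\sigma>-\xi_{0.4}>0.67$. By
\eqref{Y} and \eqref{ybar}, $H>2.4$. Next, $V(\bar y)\le R(\bar y)$ means
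that $\bar y\ge H-3.25\,H^{-1/3}$. By \eqref{Y} and \eqref{ybar}, $H<7.2$.

Thus $\bar y<y_0=H-1.75$, and we can use the function $S$ of
Lemma~\ref{leftb}. We have $\bar y>y_0-1$, since
$R(y_0-1)<S(y_0-1)<V(\bar y)\le R(\bar y)$. The ratio $V/S$ is less than $1$
at $y_0-1$. At $\bar y$ it is greater than $1$ and has a negative
derivative. So it attains a maximum $\lambda>1$ inside $(y_0-1,\bar y)$. At
that point $\lambda S$ touches $V$ from above, and
$0=\M V\le\M(\lambda S)\le\lambda\M S<0$, where we used $S'\ge0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}(ii)]
Let $H\ge7.2$ and $y_0=H-3.25\,H^{-1/3}$, so that $y_0\ge Y(H)$. With the
notation \eqref{par}, define
\[
\overline V(y)=\begin{cases}
R(y)&\text{if }y\le y_0,\\[2pt]
R(y_0)\bigl(\chi_\nu(y-\sigma\zeta)/\chi_\nu(y_0-\sigma\zeta)\bigr)^{1/G}
&\text{if }y\ge y_0 .
\end{cases}
\]
By Lemmas~\ref{herm}--\ref{leftb}, $\M\overline V\le0$ for $y\ne y_0$. At
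$y_0$ there is a concave corner, where no smooth function can touch from
below. Hence $\overline V$ is a stationary supersolution.

The solution of $V_s=\M V$ with datum $\overline V$ is therefore nonnegative
and nonincreasing in $s$. By Lemma~\ref{grad} and parabolic regularity, it
converges to a stationary solution, which is zero by
Proposition~\ref{liou}. The convergence is uniform, since $\overline V$
vanishes at infinity. Now $v_0$ has compact support and $R(y)\to\infty$ as
$y\to\infty$. So a translate of $|v_0|$ lies below $\overline V$ if $H$ is
large. By comparison, $t^{\sigma/2}\|v(t)\|_\infty\to0$, and
Lemma~\ref{grad} gives $\Rey(t)\to0$.

The rest is a perturbation argument, based on the Duhamel formula
\begin{equation}\label{duh}
u(t)=\partial_xp_2(t)*v_0-\int_0^t\partial_xp_2(t-s)*f(u(s))\,ds .
\end{equation}
Let $0<m<1/2$ and $J(t)=\sup_{s\le t}s^m\|u(s)\|_1$. For $t\ge1$,
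\[
t^m\|u(t)\|_1\le C+CJ(t)\int_0^1(1-s)^{-1/2}s^{-1/2-m}\,\Rey(ts)\,ds .
\]
The integral tends to zero as $t\to\infty$, so $J$ is bounded. Since
$\|v\|_\infty\le\|u\|_1$, Lemma~\ref{grad} yields
$\|f(u(t))\|_1\le C(1+t)^{-m-(1+m)/q'}$. As $q'<3$, we have
$m+(1+m)/q'>1$ when $m$ is close to $1/2$. Thus $f(u)$ is integrable, and
the part of the integral in \eqref{duh} over $(t/2,t)$ is $o(t^{-1/2})$ in
$L^1$. Finally, for every $\varphi\in L^1(\R)$ and every fixed $s$,
\[
t^{1/2}\Bigl\|\partial_xp_2(t-s)*\varphi
-\partial_xp_2(t)\int_\R\varphi\,dx\Bigr\|_1\to0 .
\]
Dominated convergence on $(0,t/2)$ now gives \eqref{lin}.
\end{proof}

\begin{remark}
For $\alpha=2$ and $3/2<q<q_c$, small data behave linearly by \cite{KS},
while Theorem~\ref{th2} provides large data with $c>0$. So the two regimes
coexist, and a size condition is needed in Theorem~\ref{th2}(i). If
$q<(\alpha+1)/2$, then $\sigma>1$, and that condition is met by data which
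are arbitrarily small in the norms of \eqref{data}.
\end{remark}

\begin{remark}
Some questions remain open. We do not know whether Theorem~\ref{th2}(iii)
extends to all $q\le(\alpha+1)/2$, and we do not describe the next term when
$c=0$. For $\alpha<2$, we have not treated $q=q_c$, nor decided whether all
solutions are asymptotically linear for $q>q_c$. Finally, the construction
of Section~\ref{sec:bar} is one-dimensional, and we do not know the
corresponding exponents in higher dimensions.
\end{remark}

\end{document}
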